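\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,mathtools,hyperref}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title[Local rigidity of degenerate CR mappings]{Local rigidity of degenerate CR mappings\\ and integrability of higher order\\ infinitesimal deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

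\begin{document}

\begin{abstract}
We study local rigidity of CR maps from a compact minimal real-analytic submanifold without assuming a jet parametrization. Our main results apply to every map into a target without complex curves, in particular into any compact target, and to every map which is finitely nondegenerate at one point. We show that an infinitesimal deformation of order $Cj$ agrees to order $j$ with a true deformation, and that local rigidity is equivalent to a single condition of finite order. For general maps infinitesimal rigidity still implies local rigidity, but the characterization by higher order deformations fails in both directions.
\end{abstract}

\maketitle

\section{Introduction}

Given closed generic real-analytic submanifolds $M\subset\C^N$ and $M'\subset\C^{N'}$, we write $\cH(M,M')$ for the space of maps which are holomorphic near $M$ and send $M$ into $M'$. The group $G=\Aut(M)\times\Aut(M')$ acts on this space by composition, and a map $H$ is \emph{locally rigid} if its orbit is a neighbourhood of $H$. One would like to recognize this property from infinitesimal data.

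An \emph{infinitesimal deformation of order $k$} of $H$ is a polynomial $H+V_1t+\dots+V_kt^k$ which sends $M$ into $M'$ up to an error $O(t^{k+1})$. These form a set $\hol^k(H)$, and their truncations at order $j$ form $\hol^k_j(H)$. The $j$-jets of the curves $g(t)\cdot H$ form the set $\aut^j(H)$ of trivial deformations. We put $\hol(H)=\hol^1(H)$ and $\aut(H)=\aut^1(H)$.

Building on \cite{dSLRa,dSLRb}, della Sala, Lamel and Reiter \cite{dSLR} proved two theorems for classes of maps with a \emph{jet parametrization property}. The first says that $\hol(H)=\aut(H)$ implies local rigidity. The second, for $G$ with finitely many components, provides a function $\ell$ such that $H$ is locally rigid if and only if
\begin{equation}\label{eq:old}
\aut^j(H)=\hol^{\ell(j)}_j(H)\quad\text{for all } j.
\end{equation}
They verified the parametrization property when $M$ is compact and minimal and $H$ is finitely nondegenerate at every point; the related work \cite{dSLRc} rests on a property of the same kind. Such a property forces $\hol(H)$ to be finite dimensional, so it already fails for the linear embedding of $S^3$ into $S^5$ (see \cite{Reiter} for infinitesimal deformations of degenerate sphere maps). For degenerate maps, Mir and Zaitsev \cite{MZ} obtained a parametrization when $M'$ is a sphere, and Lamel, Mir and Rond \cite{LMR} proved jet determination for Nash targets of finite D'Angelo type. These results concern exact maps, whereas \eqref{eq:old} is a statement about approximate ones.

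In this paper we remove the parametrization property. \emph{Throughout, $M$ is compact, connected and minimal at every point, and $G$ is any Lie group with at most countably many components which acts real-analytically on $M$ and on $M'$ by CR automorphisms.}

For $p\in M$ let $V_p(H)$ be the germ at $H(p)$ of the intersection of the Segre varieties of $M'$ at the points $H(Z)$, where $Z$ runs through the Segre variety of $M$ at $p$. We call $H$ \emph{admissible} if, for some $p\in M$, the set $V_p(H)\cap M'$ contains no complex curve through $H(p)$. This holds in each of the following cases:
\begin{itemize}
\item $H$ is finitely nondegenerate at some point $p$, since then $V_p(H)=\{H(p)\}$;
\item some point of $H(M)$ lies on no complex curve in $M'$;
\item $M'$ is compact and $H$ is arbitrary, by Diederich and Forn\ae ss \cite{DF}.
\end{itemize}

Our first main result extends \eqref{eq:old} to admissible maps. It also makes $\ell$ linear and reduces the infinitely many conditions to one.

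\begin{theorem}\label{t:main}
For every compact set $\mathcal K\subset\cH(M,M')$ of admissible maps there is an integer $C\ge1$ such that the following are equivalent for $H\in\mathcal K$:
\begin{itemize}
\item[(i)] $H$ is locally rigid;
\item[(ii)] $\aut^j(H)=\hol^{Cj}_j(H)$ for all $j\ge1$;
\item[(iii)] $\aut^j(H)=\hol^{Cj}_j(H)$ for $j=C$.
\end{itemize}
\end{theorem}

If $M'$ is also compact and minimal, then $\Aut(M)\times\Aut(M')$ is a Lie group acting analytically \cite[Corollary 1.3]{LMZ}. In that case Theorem \ref{t:main} characterizes local rigidity of every map, with no further hypothesis. A map which is finitely nondegenerate everywhere has a compact neighbourhood, by its jet parametrization, so for such maps $C$ is locally uniform, as is $\ell$ in \cite{dSLR}.

Behind Theorem \ref{t:main} is a CR version of Greenberg's linear approximation theorem \cite{Greenberg}, in which no group appears.

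\begin{theorem}\label{t:integrate}
For every compact set $\mathcal K$ of admissible maps there is an integer $C$ such that, for all $H\in\mathcal K$ and $j\ge1$, the set $\hol^{Cj}_j(H)$ consists exactly of the $j$-jets of real-analytic curves in $\cH(M,M')$ through $H$.
\end{theorem}

The first order criterion needs no assumption on $H$ or $M'$.

\begin{theorem}\label{t:first}
Every $H\in\cH(M,M')$ with $\hol(H)=\aut(H)$ is locally rigid.
\end{theorem}

It is natural to ask whether \eqref{eq:old} also characterizes local rigidity for all maps. It does not, whatever the function $\ell$.

\begin{theorem}\label{t:counter}
Let $M=S^3\subset\C^2$. Each of the following occurs for some real-algebraic generic submanifold $M'$ and some linear embedding $H\in\cH(M,M')$:
\begin{itemize}
\item[(a)] $H$ is locally rigid, but $\aut(H)\ne\hol^\ell_1(H)$ for every $\ell$;
\item[(b)] $\aut^j(H)=\hol^{8j}_j(H)$ for every $j$, but $H$ is not locally rigid.
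\end{itemize}
\end{theorem}

We do not treat nonminimal or noncompact sources, and the constant $C$ is not effective.

The proofs use ultraproducts to turn approximate solutions into exact ones, a method from \cite{BDLD}. A double reflection, in the spirit of Zaitsev \cite{Zaitsev}, then yields a reflection identity, which we iterate along the Segre chains of Baouendi, Ebenfelt and Rothschild \cite{BER96}. This places the graphs of approximate maps near a fixed subanalytic family, and o-minimal geometry takes over the role of Artin approximation.

Section \ref{s:prelim} fixes notation and collects tools. Section \ref{s:param} contains the reflection identity and its iteration. Theorem \ref{t:integrate} is proved in Section \ref{s:integrate}, Theorems \ref{t:main} and \ref{t:first} in Section \ref{s:rigid}, and Theorem \ref{t:counter} in Section \ref{s:examples}.

\section{Preliminaries}\label{s:prelim}

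\subsection{Spaces of maps}
Put $M_r=\{Z\in\C^N:\dist(Z,M)<r\}$, and let $\|\cdot\|$ be the supremum norm on $M$. The space $\cH(M,\C^{N'})$ is the inductive limit of the spaces of bounded holomorphic maps on the sets $M_r$, and $\cH(M,M')$ is a closed subset of it. We use three standard properties of this (DFS) space: compact sets are metrizable, a convergent sequence converges uniformly on some $M_r$, and sequentially closed sets are closed.

If $g\in G$ acts by $\varphi_g$ on $M$ and by $\varphi'_g$ on $M'$, then $g\cdot H=\varphi'_g\circ H\circ\varphi_g^{-1}$. Since $M$ and $M'$ are generic, both actions extend holomorphically near compact sets. Hence $(g,H)\mapsto g\cdot H$ is sequentially continuous and takes analytic curves to analytic curves.

\subsection{Deformations}
Let $\varrho(y,\bar y)\in\R^{2N'}$ be the difference between $y$ and its nearest point on $M'$. This map is real-analytic near $M'$, and its components generate the ideal of $M'$ at each point. For $F(Z,t)$ holomorphic we write $\bar F(\zeta,t)=\overline{F(\bar\zeta,\bar t)}$ and $F(t)=F(\cdot,t)$.

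The set $\hol^k(H)$ consists of the $F=H+V_1t+\dots+V_kt^k$ with $V_i\in\cH(M,\C^{N'})$ and $\varrho(F,\bar F)=O(t^{k+1})$ on $M$. A \emph{deformation} of $H$, or real-analytic curve through $H$, is a map $F$ holomorphic near $M\times\{0\}$ such that $F(0)=H$ and $F(t)\in\cH(M,M')$ for small real $t$. It is \emph{trivial} if $F(t)=g(t)\cdot H$ for an analytic curve $g$ in $G$ with $g(0)=\id$. The $j$-jets of trivial deformations form $\aut^j(H)$. The $j$-jet of any deformation lies in $\hol^k_j(H)$ for all $k\ge j$.

\subsection{CR geometry}\label{ss:CR}
Our general reference is \cite{BERbook}. Projecting the fields $\partial/\partial\bar Z_i$ orthogonally gives real-analytic CR vector fields $L_1,\dots,L_N$ which span $T^{0,1}M$ everywhere. We write $L^\alpha$ for any word in the $L_i$, including the empty one. The germ $V_p(H)$ is defined by the equations
\[
L^\alpha\varrho\bigl(y,\overline{H(Z)}\bigr)\big|_{Z=p}=0\quad\text{for all }\alpha.
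\]
By Milman's theorem \cite{Milman}, a real-analytic germ which contains a nonconstant formal holomorphic curve contains a convergent one.

We need one fact of linear algebra. Let $E$ be a field with a derivation $D$. If a subspace of $E^k$ is stable under $D$, then so is its annihilator. Moreover, $D$ kills the reduced echelon basis of a stable subspace, because the derivative of a basis vector lies in the subspace and vanishes in all pivot positions.

Let $d$ be the codimension of $M$. In normal coordinates centred at $p\in M$, the complexification $\mathcal M\subset\C^N_Z\times\C^N_\zeta$ is given by $w=Q(z,\zeta)$, where $Z=(z,w)\in\C^{N-d}\times\C^d$. A \emph{chain} of length $l$ is a tuple $x=(Z_0,\dots,Z_l)$ with $(Z_i,Z_{i\pm1})\in\mathcal M$ for even $i$. For $q\in M$ let $c_q=(q,\bar q,q,\dots)$ be the constant chain. The chains near $c_p$ form a complex manifold $\mathcal C_l$, on which $z_0,\dots,z_l$ together with any one $w_i$ are coordinates.

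By the minimality criterion \cite{BER96}, the map $Z_{d+2}$ has generic rank $N$ on the chains with $(Z_0,Z_1)=(p,\bar p)$. From now on $l=2(d+2)$. A \emph{loop at $q$} is a chain with $(Z_0,Z_1)=(q,\bar q)$ and $Z_i=Z_{l-i}$ for all $i$. For fixed $z_{d+3},\dots,z_l$, the map $Z_{d+2}\mapsto w_l$ is a submersion, and $z_l$ is a free variable. Therefore
\begin{equation}\label{eq:subm}
(Z_l,(Z_0,Z_1))\colon\mathcal C_l\to\C^N\times\mathcal M\quad\text{is a submersion at a generic loop at }p.
\end{equation}

\subsection{Subanalytic geometry}
\emph{Definable} means definable in the o-minimal structure $\R_{\rm an}$, that is, globally subanalytic. We use cell decomposition, uniform finiteness and definable choice \cite{vdDbook}.

A \emph{definable family of maps} $(\Phi_c)$ consists of holomorphic maps $\Phi_c\colon M_{r(c)}\to\C^{N'}$ sending $M$ into $M'$, where $c$ ranges over a definable set and $r(c)$ and $(c,Z)\mapsto\Phi_c(Z)$ are definable. When we construct such families the images of $M$ lie in a fixed ball, so sending $M$ into $M'$ is a definable condition, as is being holomorphic.

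By the preparation theorem \cite{Parusinski,LR}, the domain of a definable function $f(x,t)$ splits into finitely many cells, on each of which
\[
f=A(x)\,|t-\theta(x)|^{k/n}\,U\Bigl(\psi(x),\,|B(x)(t-\theta(x))|^{1/n},\,|B'(x)/(t-\theta(x))|^{1/n}\Bigr).
\]
Here $A,B,B',\theta,\psi$ are definable, the arguments of $U$ are bounded, and $U$ is an analytic unit near the closure of their range. Suppose that each $f(x,\cdot)$ is bounded as $t\to0^+$, and consider the cells adjacent to $t=0$. Where $\theta(x)=0$, boundedness gives $B'(x)=0$, and $k\ge0$ unless $A(x)=0$. Where $\theta(x)\ne0$, the function is analytic in $t/\theta(x)$ on a disc of fixed radius. So there are an integer $n$ and a definable function $0<\beta(x)<1$ such that
\begin{equation}\label{eq:prep}
s\mapsto f(x,s^n)\text{ extends holomorphically from }(0,\beta(x))\text{ to }|s|<\beta(x),\text{ with bound }1/\beta(x).
\end{equation}

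\begin{lemma}\label{l:puiseux}
Let $f_c(Z,t)$ be definable in $(c,Z,t)$. Suppose that each $f_c$ is bounded on $M_{r(c)}\times(0,\varepsilon(c))$ and holomorphic in $Z$. Then there is an integer $n$, independent of $c$, such that each $f_c(Z,s^n)$ extends holomorphically to a neighbourhood of $M\times\{0\}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:prep} with $x=(c,Z)$, then fix $c$ and drop it from the notation. For $0<s<\beta(Z)$ we have $f(Z,s^n)=\sum f_k(Z)s^k$, with $|f_k|\le\beta^{-k-1}$. By the \L ojasiewicz inequality, $\beta$ is bounded below by a multiple of a power of the distance to a nowhere dense definable set. Hence $\log\beta$ is integrable on $M_r$.

Assume that $f_0,\dots,f_{k-1}$ are holomorphic. The holomorphic functions
\[
g_s=s^{-k}\Bigl(f(\cdot,s^n)-\sum_{i<k}f_is^i\Bigr)
\]
tend to $f_k$ pointwise as $s\to0$. Treating $s<\beta/2$ and $s\ge\beta/2$ separately gives $|g_s|\le C_k\beta^{-2k-1}$. By the sub-mean value inequality for $\log|g_s|$, the $g_s$ are locally uniformly bounded. Thus $f_k$ is holomorphic.

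The same inequality for $\log|f_k|$ gives $|f_k|\le C^{k+1}$ on $M_{r/2}$, so the series converges near $M_{r/2}\times\{0\}$. For small $s>0$ its sum equals $f(Z,s^n)$ on a ball where $\beta$ is bounded below, and hence on the connected set $M_{r/2}$.
\end{proof}

\section{A substitute for the jet parametrization property}\label{s:param}

In this section and the next we fix the following data. The maps $H_\nu$ converge in $\cH(M,M')$ to an admissible map $H$, the $j_\nu$ are positive integers, and the $F_\nu(Z,t)$ are polynomials in $t$ with coefficients in $\cH(M,\C^{N'})$ such that
\begin{equation}\label{eq:data}
F_\nu(0)=H_\nu,\qquad \varrho(F_\nu,\bar F_\nu)=O(t^{\nu j_\nu})\ \text{ on }M.
\end{equation}
The neighbourhood of $M$ on which $F_\nu$ is holomorphic may shrink as $\nu$ grows.

Fix a nonprincipal ultrafilter on $\N$. The words ``almost all $\nu$'' and the symbol $\lim$ refer to it. A sequence $(f_\nu)$ of Laurent or Puiseux series in $t$ is \emph{moderate} if $\lim(\ord f_\nu)/j_\nu>-\infty$, and \emph{negligible} if this limit is $+\infty$. For a field $K$, let $K^\sharp$ be the field of moderate sequences in $K((t))$ modulo negligible ones. Embeddings and derivations of $K$ act on $K^\sharp$ coefficientwise. We write $F$ for the class of $(F_\nu)$. A germ of an analytic function at a jet of $H$ can be evaluated on the corresponding jet of $F$, by substituting $F_\nu$ for large $\nu$ and expanding in $t$.

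\subsection{The basic identity}
Let $\K$ be the fraction field of $C^\omega(M,\C)$, and let $E=\K^\sharp$. Complex conjugation and the derivations $L_i,\bar L_i$ act on $E$. With two sets $a,a'$ of $N'$ variables, put
\[
\Gamma(a,a')=\varrho(F+a,\bar F+a')\in E[[a,a']]^{2N'}.
\]
Then $\Gamma(0,0)=0$ by \eqref{eq:data}. Let $J\subset E[[a]]$ be the ideal generated by the components of all $L^\alpha\Gamma(a,0)$. Its conjugate $\bar J\subset E[[a']]$ is generated by the components of all $\bar L^\alpha\Gamma(0,a')$.

Let $\bar J^\perp$ be the space of $E$-linear functionals on $E[[a']]$ which involve finitely many coefficients and vanish on $\bar J$. Let $I\subset E[[a]]$ be generated by $J$ and the components of $\phi(\Gamma(a,\cdot))$ for $\phi\in\bar J^\perp$. All these generators lie in the maximal ideal $\mathfrak m$.

\begin{lemma}\label{l:finite}
The ideal $I$ contains a power of $\mathfrak m$.
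\end{lemma}

\begin{proof}
Suppose not. Then $I_k=I+\mathfrak m^k$ has codimension at least $k$, by Nakayama's lemma. Every functional on $E[[a']]/\bar I_k$ belongs to $\bar J^\perp$, so
\begin{equation}\label{eq:tensor}
\Gamma=0\quad\text{in }E[[a]]/I_k\otimes_E E[[a']]/\bar I_k.
\end{equation}

Let $p$ be a point as in the definition of admissibility. We compose three places. First set $t=0$. Next set real local coordinates of $M$ centred at $p$ equal to zero, one after another. Finally take the limit along the ultrafilter in $\C\cup\{\infty\}$. Sequences with finite value are moderate, and negligible ones have value $0$. We obtain a conjugation invariant valuation ring $O\subset E$ with residue field $\C$, and the residue map commutes with conjugation. The series $\Gamma$ and $L^\alpha\Gamma$ have coefficients in $O$, and they reduce to the corresponding series for $H$ at $p$.

Let $I_k^0\subset\C[[a]]$ be the reduction of $I_k\cap O[[a]]$. The $O$-module $O[[a]]/(I_k\cap O[[a]])$ is finitely generated and torsion free, hence free. Therefore $I_k^0$ has the same codimension as $I_k$, and \eqref{eq:tensor} holds over $O$ and can be reduced. So the components of $\varrho(H(p)+a,\overline{H(p)}+a')$ lie in the ideal generated by $I^0_k$ and $\bar I^0_k$. Also, $I_k^0$ contains the equations of $V_p(H)$.

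The ideals $I_k^0$ decrease, and their intersection $I^0$ has infinite codimension. Hence $I^0$ vanishes on a nonconstant formal curve $\gamma(s)$ with $\gamma(0)=0$. By Chevalley's lemma, for each $m$ we have $I_k^0\subset I^0+(a)^m$ when $k$ is large. It follows that
\[
\varrho\bigl(H(p)+\gamma(s),\overline{H(p)}+\bar\gamma(s')\bigr)=0.
\]
Thus $H(p)+\gamma$ is a formal curve in $V_p(H)\cap M'$. By Milman's theorem this contradicts admissibility.
\end{proof}

Now let $p\in M$ be arbitrary, and let $\K_2$ be the field of meromorphic germs on $\mathcal C_2$ at $c_p$.

\begin{proposition}\label{p:basic}
There are an integer $k$ and a $\C^{N'}$-valued holomorphic germ $\Psi(x,\Lambda_0,\Lambda_1,y)$ at $(c_p,j^k_pH,\overline{j^k_pH},H(p))$ such that, in $\K_2^\sharp$,
\[
\Psi=0\quad\text{and}\quad\det\Psi_y\ne0\qquad\text{at }\bigl(x,j^kF(Z_0),j^k\bar F(Z_1),F(Z_2)\bigr).
\]
\end{proposition}

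\begin{proof}
Complexifying and pulling back by $(Z_0,Z_1)$ and by $(Z_2,Z_1)$ gives embeddings $\iota_0,\iota_2\colon E\to\K_2^\sharp$. They agree on any $f\in E$ killed by all $\bar L_i$. Indeed, the coefficients of $f_\nu$ of order less than $\min_i\ord\bar L_if_\nu$ are killed by the $\bar L_i$, so their complexifications depend only on $\zeta$. The remaining tail is negligible.

Let $\mathcal R$ be the ring of holomorphic germs in $(x,\Lambda_0,\Lambda_1,y)$ at the point in the statement. For $\psi\in\mathcal R$ put
\[
T\psi(a)=\psi\bigl(x,j^kF(Z_0),j^k\bar F(Z_1),F(Z_2)+a\bigr)\in\K_2^\sharp[[a]].
\]
Finitely many of the given generators suffice to generate $I$. We claim that, for large $k$, the image of each of them under $\iota_2$ is a nonzero scalar multiple of some $T\psi$. For $L^\alpha\Gamma(a,0)$ this is clear, since $L_iF=0$.

For the other generators, note that $\bar J$ is stable under the $\bar L_i$. Hence the functionals in $\bar J^\perp$ of order below a given bound have a reduced echelon basis whose entries are killed by the $\bar L_i$. We may take $\phi$ from such a basis, so that $\iota_2\phi=\iota_0\phi$. The entries of $\phi$ are rational expressions in finitely many coefficients of the series $\bar L^\alpha\Gamma(0,a')$. So the entries of $\iota_0\phi$ are quotients of holomorphic germs evaluated at $(Z_0,Z_1,j^kF(Z_0),\bar F(Z_1))$. Clearing denominators proves the claim.

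Let $\mathfrak p=\{\psi\in\mathcal R:T\psi(0)=0\}$, a prime ideal. By the claim and Lemma \ref{l:finite}, the ideal generated by $T\mathfrak p$ contains a power of $(a)$. Suppose that the gradients $\psi_y$, for $\psi\in\mathfrak p$, have rank less than $N'$ modulo $\mathfrak p$. Then there is a vector field $D=\sum v_i\,\partial/\partial y_i$, with $v_i\in\mathcal R$ not all in $\mathfrak p$, such that $D\mathfrak p\subset\mathfrak p$. Its formal flow $a(s)=\sum_{m\ge1}s^mD^my/m!$ satisfies
\[
\psi(x,\Lambda_0,\Lambda_1,y+a(s))=\sum_{m\ge0}\frac{s^m}{m!}D^m\psi .
\]
Modulo $\mathfrak p$ we obtain a nonzero formal curve through $0$ on which all of $T\mathfrak p$ vanishes, a contradiction. So the rank is $N'$, and $N'$ suitable elements of $\mathfrak p$ form $\Psi$.
\end{proof}

\subsection{Iteration along Segre chains}
The Jacobian in Proposition \ref{p:basic} may vanish at the points we are interested in. The next lemma deals with this.

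\begin{lemma}\label{l:propagate}
Let $\Theta(Z,u,t)$ be holomorphic near $(q,u^0,0)\in\C^N\times\C^k\times\C$, with values in $\C^k$. Let $X_t$ be the closure of $\{(Z,u):\Theta=0,\ \det\Theta_u\ne0\}$, and suppose that no affine subspace meets any $X_t$ in more than $D$ isolated points. Let $u(Z,t)$ be holomorphic near $(q,0)$, with $u(q,0)=u^0$ and
\[
\Theta(Z,u(Z,t),t)=O(t^m),\qquad\det\Theta_u(Z,u(Z,t),t)=\delta(Z)t^e+O(t^{e+1}),
\]
where $\delta\not\equiv0$ and $m>2e$. Then $\dist((Z,u(Z,t)),X_t)=O(t^{(m-e)/D})$ as $t\to0^+$, uniformly for $Z$ near $q$.
\end{lemma}

\begin{proof}
On compact subsets of $\{\delta\ne0\}$, Newton's method shows that the distance is $O(t^{m-e})$.

The closure of $\{(Z,u,t):\Theta=0,\ t\det\Theta_u\neq0\}$ is analytic of pure dimension $N+1$, and its slice at $t=0$ has dimension $N$. So we can choose affine coordinates $(\xi,\eta)\in\C^N\times\C^k$ centred at $(q,u^0)$ and a small product of balls $P=P'\times P''$ such that $X_t\cap P\to P'$ is proper for small $t>0$. It is a branched covering with at least one and at most $D$ sheets $\eta_i(\xi)$. For a linear form $\omega$ of norm one, the function
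\[
\chi_{t,\omega}(\xi,\eta)=\prod_i\omega(\eta-\eta_i(\xi))
\]
is holomorphic on $P$, is bounded by $1$, and vanishes on $X_t$.

Take a small polydisc around $q$ whose distinguished boundary avoids $\{\delta=0\}$. By the Cauchy estimates, $\chi_{t,\omega}$ is $O(t^{m-e})$ at the points $(Z,u(Z,t))$ with $Z$ on this boundary, uniformly in $\omega$. By the maximum principle the same holds on the whole polydisc. Finally, $\sup_\omega|\chi_{t,\omega}|\ge c\prod_i|\eta-\eta_i|\ge c\min_i|\eta-\eta_i|^D$, where $c>0$ depends only on $k$ and $D$.
\end{proof}

\begin{proposition}\label{p:graph}
\textup{(a)} There are a definable family $(Y_\mu)$ of subsets of $\C^N\times\C^{N'}$ of real dimension at most $2N$, radii $r_\nu>0$, and numbers $m_\nu$ with $\lim m_\nu/j_\nu=\infty$, with the following property. For almost all $\nu$ and all sufficiently small $t>0$, the graph of $F_\nu(t)$ over $M_{r_\nu}$ lies within distance $t^{m_\nu}$ of some $Y_\mu$.

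\textup{(b)} There are $r>0$ and a definable family of maps which contains $H_\nu|_{M_r}$ for almost all $\nu$.
\end{proposition}

\begin{proof}
\emph{Step 1: a square system.} Fix $p\in M$. Use $(z_0,z_1,Z_2)$ as coordinates on $\mathcal C_2$ and apply $\partial^\gamma_{Z_2}$, with $|\gamma|\ge1$, to the identity in Proposition \ref{p:basic}. The result has the form $\Psi_y\,\partial^\gamma F(Z_2)+\dots=0$. The omitted terms involve the $(k+|\gamma|)$-jets at $Z_0$ and $Z_1$ and derivatives of order less than $|\gamma|$ at $Z_2$. Conjugation gives similar identities for the triples of a chain which start at an odd index. On $\mathcal C_l$ put
\[
\Lambda=\bigl(j^{lk}F(Z_0),j^{lk}\bar F(Z_1)\bigr),\qquad u=\bigl(j^{(l-i)k}F^i(Z_i)\bigr)_{2\le i\le l},
\]
where $F^i=F$ for even $i$ and $F^i=\bar F$ for odd $i$. The last block of $u$ is $F(Z_l)$.

Collecting the identities gives a holomorphic germ $\Theta(x,\Lambda,u)$ with as many components as $u$. Its Jacobian $\Theta_u$ is block triangular, and the diagonal blocks are copies of $\Psi_y$ and its conjugate. Hence for almost all $\nu$ the jets of $F_\nu$ satisfy
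\begin{equation}\label{eq:system}
\Theta(x,\Lambda,u)=O(t^m),\qquad\ord\det\Theta_u(x,\Lambda,u)=e
\end{equation}
near $c_p$. The integers $m,e$ depend on $\nu$, with $\lim m/j_\nu=\infty$ and $\lim e/j_\nu<\infty$. We may assume $m>3e$.

\emph{Step 2: choices independent of $\nu$.} Choose a polydisc $\mathcal C\subset\mathcal C_l$ around $c_p$ and balls $W',W$ such that $\Theta$ is holomorphic near the closure of $\mathcal C\times W'\times W$. Take $\mathcal C$ so small that the pair $(\Lambda,u)$ computed from $H_\nu$ maps $\mathcal C$ into $W'\times W$ for large $\nu$.

By \eqref{eq:subm}, a generic loop at $p$ close to $c_p$ has a neighbourhood $B\times A\times S\subset\mathcal C$ which is a relatively compact product of balls in a chart. Here $Z_l$ is the projection to $B\ni p$, and $(Z_0,Z_1)$ is the projection to $A\subset\mathcal M$. Choose a compact connected subanalytic neighbourhood $M^p$ of $p$ in $M$ so small that, for all $q\in M^p$, we have $q\in B$ and $(q,\bar q)\in A$, and $c_q$ is joined to $B\times A\times S$ by a path of loops at $q$ in $\mathcal C$.

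For $\sigma\in A\times S$ and $\lambda\in W'$, let $X_{\sigma,\lambda}$ be the closure in $B\times W$ of
\[
\{(Z,u):\Theta((Z,\sigma),\lambda,u)=0,\ \det\Theta_u((Z,\sigma),\lambda,u)\ne0\}.
\]
This is a definable family of sets of real dimension at most $2N$. Uniform finiteness gives a bound $D$ as in Lemma \ref{l:propagate} for the whole family.

Cover $M$ by finitely many sets $M^p$. For each of them take $2N+1$ of the sets $X_{\sigma,\lambda}$, and project these to $Z$ and the last block of $u$. The unions of the projections so obtained form the family $(Y_\mu)$.

\emph{Step 3: proof of \textup{(b)}.} Apply Steps 1 and 2 to $F_\nu=H_\nu$. Then \eqref{eq:system} says that $\Theta=0$ and $\det\Theta_u\not\equiv0$ on $\mathcal C$. So for generic $\sigma$ the graph of $u$ over $B\times\{\sigma\}$ lies in $X_{\sigma,\Lambda(\sigma)}$. Hence the graph of $H_\nu$ over a fixed $M_r$ lies in some $Y_\mu$.

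Project the family $(Y_\mu)$ to $Z$ and one real coordinate of $\C^{N'}$, and take a cell decomposition of it. Over each open cell in $M_r$ the projection of $Y_\mu$ consists of boundedly many disjoint graphs of continuous functions. The corresponding component of $H_\nu$ follows one of them. Since the open cells are dense, $H_\nu|_{M_r}$ is determined definably by $\mu$ and a choice from a fixed finite set. This proves (b).

\emph{Step 4: continuation.} Return to general $F_\nu$ and fix $\nu$. Choose connected open neighbourhoods $B_\nu\subset B$ of $M^p$ and $A_\nu\subset A$ of $\{(q,\bar q):q\in M^p\}$, on which the coefficients of $F_\nu$ and of $\Lambda$, respectively, are holomorphic. Let $\mathcal D$ be the component of
\[
\{x\in\mathcal C:Z_l\in B_\nu,\ (Z_0,Z_1)\in A_\nu\}
\]
which contains $B_\nu\times A_\nu\times S$. For $q\in M^p$, the paths of loops show that $c_q$ and $\{q\}\times A_\nu\times S$ lie in one component $\mathcal D_q$ of the manifold $\mathcal D\cap\{Z_l=q\}$.

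Write $u=\sum u_i(x)t^i$. Then $u_0$ is holomorphic on $\mathcal D$, and the other $u_i$ are holomorphic near the connected set $\{c_q:q\in M^p\}$. The series $\Theta(x,\Lambda(x,t),u_0(x)+v)$ in $(t,v)$ has coefficients in $\mathcal O(\mathcal D)$.

Let $\partial$ be any derivation of the field of meromorphic germs at $c_p$ which kills $\mathcal O(\mathcal D)$. Applying it to \eqref{eq:system} gives $\Theta_u\,\partial u=O(t^m)$, so $\partial u_i=0$ for $i<m-e$. In characteristic zero, an element killed by all derivations over a subfield is algebraic over that subfield. Thus these $u_i$ are algebraic over $\mathcal O(\mathcal D)$.

After multiplication by a nonzero element of $\mathcal O(\mathcal D)$, their components satisfy monic equations. These equations define a finite analytic cover of $\mathcal D$. Let $\pi\colon\widetilde{\mathcal D}\to\mathcal D$ be the normalization of the irreducible component which contains the given branch. The polynomial $\hat u=\sum_{i<m-e}u_it^i$ has meromorphic coefficients on $\widetilde{\mathcal D}$. By the identity theorem, its last block is $F_\nu(Z_l,t)+O(t^{m-e})$ throughout, and
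\begin{equation}\label{eq:cont}
\Theta(x,\Lambda,\hat u)=O(t^{m-e}),\qquad\det\Theta_u(x,\Lambda,\hat u)=\delta t^e+O(t^{e+1}),\qquad\delta\not\equiv0.
\end{equation}

\emph{Step 5: avoiding the singularities.} Call a point of $\widetilde{\mathcal D}$ \emph{good} if $\pi$ is locally biholomorphic and $\hat u$ is holomorphic there. The other points form a proper analytic subset. For $q\in M^p$, the original branch gives a good point over $c_q$. The irreducible component of $\pi^{-1}(\mathcal D_q)$ through this point maps finitely onto $\mathcal D_q$. So every point of $\mathcal D_q$ outside a proper analytic subset has a good preimage.

Let $\mathcal B$ be the subanalytic set of points $(q,\sigma)\in M^p\times(A_\nu\times S)$ with no good preimage. Its fibre over each $q$ has positive codimension. Hence
\[
\{(q,\sigma_0,\dots,\sigma_{2N}):(q,\sigma_i)\in\mathcal B\text{ for all }i\}
\]
has smaller dimension than $(A_\nu\times S)^{2N+1}$. Thus for almost every $(\sigma_0,\dots,\sigma_{2N})$, in the sense of measure, each $q\in M^p$ has some $(q,\sigma_i)\notin\mathcal B$. We may also assume that no slice $B_\nu\times\{\sigma_i\}$ lies in the proper analytic subset of $\mathcal D$ formed by the images of the non-good points and of the zeros of $\delta$.

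On each slice, $\Lambda=\lambda_i(t)$ does not depend on $Z$. Given $q\in M^p$, restrict a good branch of $\hat u$ to a suitable slice. By \eqref{eq:cont} and Lemma \ref{l:propagate}, the points $(Z,\hat u(Z,t))$ with $Z$ near $q$ are within $O(t^{(m-2e)/D})$ of $X_{\sigma_i,\lambda_i(t)}$. Since $M^p$ is compact, (a) follows, with $m_\nu$ the least value of $(m-2e)/(2D)$ over the finitely many $p$.
\end{proof}

\section{Integration of infinitesimal deformations}\label{s:integrate}

Let $\mathcal P$ be the field of germs at $0^+$ of definable functions of $t$, that is, of convergent real Puiseux series. It is an elementary extension of $\R_{\rm an}$: a first order statement holds for germs exactly when it holds for all small $t>0$. Let $\mathcal L\subset\mathcal P$ be the subfield of convergent Laurent series, and let $\R^*\subset\mathcal L^*\subset\mathcal P^*$ be the ultrapowers. The moderate elements of $\mathcal P^*$ form a convex subring $\mathcal V\supset\R^*$, whose maximal ideal $\mathfrak n$ consists of the negligible ones.

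As $\R_{\rm an}$ is polynomially bounded, $\mathcal V$ is $T$-convex in the sense of \cite{DL}. We use the following three results.
\begin{itemize}
\item[(T1)] A real closed subfield of $\mathcal P^*$ which contains $\R$ and is closed under restricted analytic functions is an elementary substructure \cite[\S2]{DMM}.
\item[(T2)] If $R$ is maximal among the elementary substructures contained in $\mathcal V$, then $\mathcal V=R\oplus\mathfrak n$ \cite[\S2]{DL}. We write $\st\colon\mathcal V\to R$ for the projection.
\item[(T3)] If $Y\subset(\mathcal P^*)^k$ is definable with parameters, then $\st(Y\cap\mathcal V^k)$ is definable in $R$ and has dimension at most $\dim Y$; see \cite{MS} and \cite[\S1]{vdD97}.
\end{itemize}
Note that $\mathfrak n$ is the set of elements smaller in absolute value than every positive element of $R$. The next lemma will rule out fractional powers of $t$.

\begin{lemma}\label{l:section}
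The field $R$ in \textup{(T2)} can be chosen so that $\R^*\subset R$ and $\st(\mathcal L^*\cap\mathcal V)\subset\mathcal L^*$.
\end{lemma}

\begin{proof}
Both $\R^*$ and $\mathcal L^*$ are closed under restricted analytic functions. Let $K$ be maximal among the fields with this property which lie between $\R^*$ and $\mathcal L^*\cap\mathcal V$. Its real closure $R_0$ in $\mathcal P^*$ lies in $\mathcal V$, since $\mathcal V$ is integrally closed.

We check that $R_0$ is closed under restricted analytic functions. It suffices to consider $g(y)$, where $g\in\R\{Y_1,\dots,Y_k\}$ and the $y_i\in R_0$ are infinitesimal relative to $\R$. Each $y_i$ is a root of a polynomial over $K$ whose largest coefficient in absolute value is $1$. Regard the infinitesimal parts $c$ of the coefficients as new variables. The polynomial is then regular in $Y_i$. Weierstrass division by these polynomials writes $g(y)$ as a polynomial in $y$ whose coefficients are convergent series in $c$. So $g(y)\in R_0$.

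By (T1), $R_0$ is an elementary substructure. Extend it to a maximal one $R\subset\mathcal V$, and let $x\in\mathcal L^*\cap\mathcal V$. Suppose that $\st x\notin R_0$. Then every $R_0$-definable function $g$ of one variable is continuous at $\st x$, so $g(x)\in\mathcal V$. The values $g(x)$ form an elementary substructure, whose intersection with $\mathcal L^*$ equals $K$ by maximality. Thus $x\in K$ and $\st x=x\in R_0$, a contradiction.

So $\st x$ has a minimal polynomial $P$ over $K$, and $P(x)\in\mathfrak n$ while $P'(x)\notin\mathfrak n$. Hensel's lemma in $\mathcal L$, applied for almost all $\nu$, gives a root $x'\in\mathcal L^*$ of $P$ with $x'-x\in\mathfrak n$. As $x'\in R_0$, we have $\st x=x'\in\mathcal L^*$.
\end{proof}

\begin{proposition}\label{p:approx}
Given the data \eqref{eq:data}, there are a definable family of maps $(\Phi_c)$ and, for almost all $\nu$, deformations $\widetilde F_\nu$ of $H_\nu$ such that
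\[
\lim\ord(\widetilde F_\nu-F_\nu)/j_\nu=\infty .
\]
Moreover there are $r_\nu,b_\nu>0$ such that, for small $t>0$, we have $\widetilde F_\nu(t)=\Phi_c$ for some $c$ with $r(c)=r_\nu$ and $|\Phi_c|\le b_\nu$.
\end{proposition}

\begin{proof}
Take $R$ from Lemma \ref{l:section}, and $(Y_\mu)$ and $r_\nu$ from Proposition \ref{p:graph}(a). Shrink $r_\nu$ so that $F_\nu$ is holomorphic near the closure of $M_{r_\nu}$, and put $\mathbf r=(r_\nu)\in\R^*$. Each $F_\nu$ gives a $\mathcal P$-definable map on $M_{r_\nu}(\mathcal P)$. Their ultraproduct is a map $\mathbf F$ on $M_{\mathbf r}(\mathcal P^*)$, which need not be definable. For some $\mathbf b=(b_\nu)\in\R^*$, the maps $\mathbf F$ and $\mathbf F'$ are bounded by $\mathbf b$, the map $\mathbf F$ is $\mathbf b$-Lipschitz, and
\[
|\mathbf F(Z')-\mathbf F(Z)-\mathbf F'(Z)(Z'-Z)|\le\mathbf b\,|Z'-Z|^2.
\]
Therefore $f=\st\circ\,\mathbf F$ is bounded by $\mathbf b$ and complex differentiable on $M_{\mathbf r}(R)$. By \eqref{eq:data} it sends $M(R)$ into $M'(R)$.

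We claim that $f$ is definable in $R$. Let $f_1$ be one of its real components. By Proposition \ref{p:graph}(a) and (T3), the graph of $f_1$ lies in an $R$-definable set of dimension at most $2N$. Over each open cell in $M_{\mathbf r}(R)$ of a suitable decomposition, this set is a union of graphs of continuous definable functions $g_1<\dots<g_k$.

Suppose that $f_1=g_i$ at one point of the cell and $f_1>g_i$ at another. Join the two points by an $R$-definable path $\gamma$ in the cell, and put $h=(g_i+g_{i+1})/2$. The function $(\mathbf F_1-h)\circ\gamma$ on $[0,1]\subset\mathcal P^*$ changes sign. It is an ultraproduct of continuous $\mathcal P$-definable functions, so it vanishes at some $\tau$. Taking standard parts gives $f_1=h$ at $\gamma(\st\tau)$, which is impossible. So $f_1$ equals a single $g_i$ on each open cell. The open cells are dense and $f_1$ is continuous, which proves the claim.

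Choose a formula defining $f$, with parameters $\mathbf c$ in $R$ which include $\mathbf r$. The real parameters $c$ for which this formula defines a holomorphic map on $M_{r(c)}$ sending $M$ into $M'$ give a definable family of maps $(\Phi_c)$. Since $R$ is an elementary substructure, $\mathbf c$ satisfies these conditions in $\mathcal P^*$, together with $r(\mathbf c)=\mathbf r$ and $|\Phi_{\mathbf c}|\le\mathbf b$. Represent $\mathbf c$ by germs $c_\nu(t)$. By \L o\'s's theorem, for almost all $\nu$ and small $t>0$ the map $\widetilde F_\nu(t)=\Phi_{c_\nu(t)}$ belongs to the family, is defined on $M_{r_\nu}$, and is bounded by $b_\nu$. By Lemma \ref{l:puiseux}, $\widetilde F_\nu$ is holomorphic near $M\times\{0\}$ as a function of $Z$ and a root of $t$.

Any sequence $Z_\nu\in M$ defines a point $\mathbf Z\in M(\R^*)\subset M(R)$, and
\begin{equation}\label{eq:value}
\bigl(\widetilde F_\nu(Z_\nu,t)\bigr)_\nu=\Phi_{\mathbf c}(\mathbf Z)=\st\mathbf F(\mathbf Z).
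\end{equation}
By Lemma \ref{l:section}, the real coordinates of this point lie in $\mathcal L^*$. If almost all $\widetilde F_\nu$ contained a fractional power of $t$, we could choose $Z_\nu\in M$ where its coefficient does not vanish, and obtain a contradiction. So almost all $\widetilde F_\nu$ are holomorphic in $(Z,t)$. They send $M$ into $M'$ for small $t>0$, and hence for all small real $t$.

Finally, choose $Z_\nu\in M$ where the leading coefficient of $\widetilde F_\nu-F_\nu$, if there is one, does not vanish. Then \eqref{eq:value} shows that $\widetilde F_\nu-F_\nu$ is negligible. In particular $\widetilde F_\nu(0)=H_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:integrate}]
Suppose that no constant works. Then for each $\nu$ there are $H_\nu\in\mathcal K$, $j_\nu\ge1$ and $F_\nu\in\hol^{\nu j_\nu}(H_\nu)$ whose $j_\nu$-jet is not the jet of a deformation. After passing to a subsequence, $H_\nu$ converges in $\mathcal K$ and \eqref{eq:data} holds. This contradicts Proposition \ref{p:approx}.
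\end{proof}

\section{Infinitesimal conditions for local rigidity}\label{s:rigid}

Let $G_H$ be the stabilizer of $H$. Its Lie algebra is the kernel of the surjection $\mathfrak g\to\aut(H)$, so $\dim G/G_H=\dim\aut(H)$. A \emph{gauge} for $H$ is a linear map $\Pi\colon\cH(M,\C^{N'})\to\R^{\dim\aut(H)}$ which is bijective on $\aut(H)$, and each component of which evaluates a real coordinate of the map at a point of $M$. Gauges exist, and each is given by at most $\dim G$ points and coordinates. A gauge induces a chart of $G/G_H$ near the base point.

We can \emph{normalize} a deformation $F$ of $H$. The implicit function theorem, applied on an analytic submanifold of $G$ complementary to $G_H$ at $\id$, gives an analytic curve $g(t)$ with $g(0)=\id$ and $\Pi(g(t)\cdot F(t))=\Pi H$. If $F=H+t^nV+O(t^{n+1})$, then $g(t)=\id+O(t^n)$, so normalizing changes $V$ by an element of $\aut(H)$. In the same way, if $H_\nu\to H$, there are $g_\nu\to\id$ with $\Pi(g_\nu\cdot H_\nu)=\Pi H$ for large $\nu$.

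\begin{lemma}\label{l:trivial}
Every deformation of a locally rigid map $H$ is trivial.
\end{lemma}

\begin{proof}
We may assume that the deformation $F$ is normalized. For small $t$ we have $F(t)\in G\cdot H$, and $g\mapsto\Pi(g\cdot F(t))$ is a submersion at $\id$. So $F(t)$ is an isolated point of the fibre $\{\Pi=\Pi H\}$ in the manifold $G/G_H$. This manifold is second countable, so there are only countably many such points. A continuous curve with countably many values is constant.
\end{proof}

Let $n(H)\in\N\cup\{\infty\}$ be the least $n$ for which $H$ has a deformation $H+t^nV+O(t^{n+1})$ with $V\notin\aut(H)$.

\begin{lemma}\label{l:select}
For every definable family of maps $(\Phi_c)$ there is an integer $n$ with the following property. Let $H=\Phi_{c_0}$, let $\Pi$ be a gauge for $H$, and let $r,b>0$. Suppose that for arbitrarily small $\tau>0$ there is $c$ with
\begin{equation}\label{eq:cone}
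r(c)=r,\qquad|\Phi_c|\le b,\qquad\|\Phi_c-H\|=\tau,\qquad|\Pi(\Phi_c-H)|\le\tau^2.
\end{equation}
Then $n(H)\le n$.
\end{lemma}

\begin{proof}
The conditions \eqref{eq:cone} are definable in $(c,c_0,\Pi,r,b,\tau)$. By o-minimality, if they can be met for arbitrarily small $\tau>0$, they can be met for all small $\tau>0$. Choose $c$ as a definable function of $(c_0,\Pi,r,b,\tau)$. Lemma \ref{l:puiseux} gives an integer $n$, independent of $(c_0,\Pi,r,b)$, such that the substitution $\tau=t^n$ turns $\Phi_c$ into a deformation of $H$. By \eqref{eq:cone} it has the form $H+t^nV+O(t^{n+1})$ with $V\ne0$ and $\Pi V=0$. Hence $V\notin\aut(H)$.
\end{proof}

\begin{proposition}\label{p:curve}
If $H$ is admissible and not locally rigid, then $n(H)<\infty$. For a compact set $\mathcal K$ of admissible maps, the finite values of $n$ on $\mathcal K$ are bounded.
\end{proposition}

\begin{proof}
The complement of $G\cdot H$ is not closed, hence not sequentially closed. After acting by an element of $G$, we get maps $H_\nu\notin G\cdot H$ with $H_\nu\to H$. Normalize them so that $\Pi H_\nu=\Pi H$. By Proposition \ref{p:graph}(b), infinitely many of them belong to one definable family, with a common radius. After shrinking the radius they have a common bound. Add $H$ to the family and apply Lemma \ref{l:select}.

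For the second statement, suppose that $H_\nu\in\mathcal K$ and that the numbers $j_\nu=n(H_\nu)$ are finite and tend to infinity. We may assume that $H_\nu$ converges in $\mathcal K$. Choose gauges $\Pi_\nu$ and normalized deformations $H_\nu+t^{j_\nu}V_\nu+\cdots$ with $V_\nu\ne0$. Let $F_\nu$ be their truncations at order $\nu j_\nu$.

For almost all $\nu$, Proposition \ref{p:approx} gives $\widetilde F_\nu=F_\nu+O(t^{3j_\nu})$. Thus $\|\widetilde F_\nu(t)-H_\nu\|$ is comparable to $t^{j_\nu}$, while $\Pi_\nu(\widetilde F_\nu(t)-H_\nu)=O(t^{3j_\nu})$. By Propositions \ref{p:approx} and \ref{p:graph}(b), a single definable family contains $H_\nu$ and the maps $\widetilde F_\nu(t)$, for almost all $\nu$ and small $t>0$. These maps satisfy \eqref{eq:cone} with $(H,\Pi,r,b)=(H_\nu,\Pi_\nu,r_\nu,b_\nu)$. Lemma \ref{l:select} now bounds $n(H_\nu)$ for almost all $\nu$, a contradiction.
\end{proof}

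\begin{proof}[Proof of Theorem \ref{t:main}]
Let $C$ exceed both the constant of Theorem \ref{t:integrate} and the bound of Proposition \ref{p:curve}. Then (i) implies (ii) by Theorem \ref{t:integrate} and Lemma \ref{l:trivial}, and (ii) contains (iii).

Suppose that $H$ is not locally rigid. It has a deformation $H+t^nV+O(t^{n+1})$ with $n\le C$ and $V\notin\aut(H)$, whose $C$-jet lies in $\hol^{C^2}_C(H)$. Assume that this is the jet of a trivial deformation $g(t)\cdot H$. Then $\Pi(g(t)\cdot H)-\Pi H=O(t^n)$. As $\Pi$ is a chart of $G/G_H$, it follows that $V$ lies in the image $\aut(H)$ of the tangent space of $G/G_H$, a contradiction. So (iii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:first}]
We first show that $H$ is admissible. The rows of the matrices $L^\alpha\varrho_y(H,\bar H)$ span a subspace of $\K^{N'}$ which is stable under the $L_i$. Suppose that it is a proper subspace. By Section \ref{ss:CR}, its annihilator contains a vector $V\ne0$ whose entries are killed by the $L_i$. The complexifications of these entries depend only on $Z$, so $V$ extends meromorphically to some $M_r$.

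Every meromorphic function on a domain in $\C^N$ is a quotient of holomorphic ones \cite{KS}, so we may take $V$ holomorphic. Since $\varrho_y(H,\bar H)V=0$, we get $hV\in\hol(H)$ for every polynomial $h$. This is impossible, as $\hol(H)=\aut(H)$ is finite dimensional. So the rows span $\K^{N'}$, and $V_p(H)=\{H(p)\}$ at a generic point $p$.

If $H$ were not locally rigid, Proposition \ref{p:curve} would give a deformation whose leading coefficient is not in $\aut(H)$. But the leading coefficient of a deformation lies in $\hol(H)$.
\end{proof}

\section{Examples}\label{s:examples}

Let $M=S^3\subset\C^2$, with coordinates $Z=(z,w)$, and let $G=\Aut(S^3)$ act on the source. We explain at the end why the automorphisms of the target make no difference. By Hartogs' theorem, all maps extend holomorphically to the closed ball.

We first encode polynomial equations in a smooth target. The function
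\[
\theta(s)=(2s-1)+i(6s^2-6s+1)
\]
has no real zeros, and $\int_0^1\theta\,ds=0$. Given a polynomial map $f(Z,Y,\bar Y)$, with $Y\in\C^k$ and $f(Z,0,0)=0$, put
\[
M'=\bigl\{(Z,Y,v)\in S^3\times\C^k\times\C:\real\bigl(v\,\theta(|z|^2)\bigr)=|f(Z,Y,\bar Y)|^2\bigr\},\qquad H(Z)=(Z,0,0).
\]
Then $M'$ is a generic real-algebraic submanifold of codimension two in $\C^{k+3}$.

\begin{lemma}\label{l:encode}
Up to the action of $G$, every map in $\cH(M,M')$ close to $H$ has the form $(Z,Y(Z),0)$ with $f=0$ on $S^3$. Up to a curve in $G$ and terms of order $\ell+1$, every element of $\hol^\ell(H)$ has the form $(Z,Y(Z,t),0)$ with $|f|^2=O(t^{\ell+1})$ on $S^3$.
\end{lemma}

\begin{proof}
A nonconstant CR self-map of $S^3$ is an automorphism, by the theorem of Poincar\'e and Alexander. So for exact maps we may assume that the first component is $Z$. For an element of $\hol^\ell(H)$, let the first component be $Z+t^nV+\cdots$ with $n\le\ell$. Then $V$ is an infinitesimal automorphism of $S^3$, and composing with its flow at time $-t^n$ removes this term. By induction the first component becomes $Z+O(t^{\ell+1})$.

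The function $|z|^2$ is uniformly distributed in $[0,1]$ on $S^3$, and it is constant on the circles $\{e^{is}Z\}$. So for holomorphic $v$ the mean of $v\,\theta(|z|^2)$ over $S^3$ is $v(0)\int_0^1\theta\,ds=0$. Integrating the equation of $M'$ gives $f=0$, respectively $|f|^2=O(t^{\ell+1})$.

It remains to see that $\real(v\,\theta(|z|^2))=0$ on $S^3$ forces $v=0$. On each disc bounded by one of the circles, $v$ must be constant. So $v\equiv v(0)$. Then $v(0)=0$, because $\real\theta$ and $\imag\theta$ are linearly independent.
\end{proof}

We use the following remark several times. If $g,h$ are holomorphic in the ball and $g^2=(1-2z)h^2$, then $g=h=0$, as one sees from the parity of the orders along $\{z=1/2\}$. The same argument applies along any other complex line meeting the ball.

\begin{example}\label{ex:a}
We prove Theorem \ref{t:counter}(a). Let $Y=(\tau,Y_1,\dots,Y_4)$, and let $f=0$ be the system
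\[
\imag\tau=0,\quad zY_2^2=(z+\tau)Y_1^2,\quad Y_3^2=\tau^2+(1-2z)Y_1^2,\quad Y_4^2=(1-2z)\tau^2+Y_1 .
\]
The second equation is modelled on Spivakovsky's example \cite{Spivakovsky} of a Henselian pair without an Artin function.

In a holomorphic solution, $\tau$ is a real constant. If $\tau\ne0$, parity along $\{z=0\}$ gives $Y_1=0$, and then the last equation has no solution. So $\tau=0$. The third equation gives $Y_1=Y_3=0$, and then $Y_2=Y_4=0$. By Lemma \ref{l:encode}, $H$ is locally rigid.

Given $\ell$, choose polynomials $P(z)$ and $B(z)$ with $P^2=1-2z+z^\ell B$. Put
\begin{gather*}
\tau=t,\qquad Y_1=t^2z^\ell B,\qquad Y_2=Y_1\sum_{i\le\ell}\binom{1/2}{i}\frac{t^i}{z^i},\\
Y_3=t\sqrt{1+(1-2z)t^2z^{2\ell}B^2},\qquad Y_4=tP .
\end{gather*}
These are series in $t$ with polynomial coefficients and no constant term, and $f=O(t^{\ell+1})$. So $(Z,Y,0)$ gives an element of $\hol^\ell(H)$. Its first order term has $\tau$-component $1$, and hence is not in $\aut(H)$.
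\end{example}

\begin{example}\label{ex:b}
We prove Theorem \ref{t:counter}(b). For $\mu\in\C\setminus\{0,1\}$ consider the system
\begin{equation}\tag{$S_\mu$}
zX_1^2-wX_2^2=(z-w)X_3^2,\qquad zX_1^2-\mu wX_2^2=(z+w)X_4^2,
\end{equation}
which comes from Jacobi's transformation theory of elliptic functions. Let $E_\mu$ be the elliptic curve $y^2=u(u-1)(u-\mu)$. Let $\Sigma$ be the set of $\mu$ for which $(S_\mu)$ has a nonzero solution holomorphic near $0\in\C^2$.

\emph{The set $\Sigma$ is countable.} The terms of lowest order of a nonzero solution form a nonzero homogeneous solution. By parity, none of its components vanishes identically. Then $R=zX_1^2/(wX_2^2)$ is a nonconstant rational function of $u=z/w$, and $R(R-1)(R-\mu)$ is $u(u-1)(u+1)$ times a square. So $E_\mu$ is isogenous to $E_{-1}$, which leaves countably many $\mu$.

\emph{There is a nonempty set $\Sigma_0\subset\Sigma$ without isolated points such that, for $\mu\in\Sigma_0$, the system has a homogeneous solution with $X_1,X_2$ coprime.} Write $E_{-1}=\C/(\Z+\omega\Z)$. For odd positive integers $m,n$, the projection onto $E'=\C/(\frac1m\Z+\frac\omega n\Z)$ is bijective on $2$-torsion points. Let $u'$ be the even function of degree two on $E'$ which takes the values $\infty,0,1$ at the images of the points $u=\infty,0,1$. Let $\mu$ be its value at the image of $u=-1$.

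Then $u'=R(u)$ for a rational function $R$. Since the projection is unramified, $R$ takes the values $\infty,0,1,\mu$ simply at $\infty,0,1,-1$, respectively, and with multiplicity two at all other preimages. Write $R$ as a quotient $U_1/U_2$ of coprime forms in $(z,w)$. Then
\[
U_1=zX_1^2,\qquad U_2=wX_2^2,\qquad U_1-U_2=(z-w)X_3^2,\qquad U_1-\mu U_2=(z+w)X_4^2,
\]
as required. The number $\mu$ is the value at $m\omega/n$ of a fixed modular lambda function, which is nonconstant and holomorphic. So the set $\Sigma_0$ of these $\mu$ has no isolated points.

Now let $\lambda\notin\Sigma\cup\{0,1\}$, and let $Y=(\tau,W,A,B)\in\C\times\C\times\C^4\times\C^4$. Let $f=0$ be the system
\[
A\text{ and }B\text{ satisfy the equations }(S_{\lambda+\tau}),\qquad W^2=(1-2z)\tau^2+A_1+B_2 .
\]
Consider an element of $\hol^{8j}(H)$ in the form given by Lemma \ref{l:encode}, so that $f=O(t^{4j+1})$. If $A$ or $B$ had order at most $2j$ in $t$, its leading coefficient would be a nonzero solution of $(S_\lambda)$. Hence $A,B=O(t^{2j+1})$. Then $W^2-(1-2z)\tau^2=O(t^{2j+1})$, and parity gives $W,\tau=O(t^{j+1})$. Thus $\hol^{8j}_j(H)=\aut^j(H)$ for every $j$.

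It remains to choose $\lambda$ so that $H$ is not locally rigid. Let $\mu\in\Sigma_0$, and let $X$ be the solution found above. The ideal $(X_1,X_2)$ contains a power of $z$, so there are polynomials $P,a,b$ with $P^2=1-2z+aX_1+bX_2$. For $\tau=\mu-\lambda$, the polynomial map
\[
Y_\mu=(\tau,\ \tau P,\ \tau^2aX,\ \tau^2bX)
\]
is a nonzero solution of $f=0$. If $|\tau|\le1$, it is bounded on the ball of radius $2$ by $C_\mu|\tau|$, where $C_\mu\ge1$ does not depend on $\lambda$.

For each $n$, the union of the discs $\{|\lambda-\mu|<1/(nC_\mu)\}$, $\mu\in\Sigma_0$, is open and dense in the perfect set $\overline{\Sigma_0}$. By Baire's theorem, some $\lambda\notin\Sigma\cup\{0,1\}$ lies in all these unions. For this $\lambda$, a sequence of maps $(Z,Y_\mu,0)\notin G\cdot H$ converges to $H$.
\end{example}

Both examples remain valid for the full group $\Aut(M)\times\Aut(M')$. In each of them, every deformation of $H$ is trivial for $\Aut(S^3)$, so enlarging the group does not change $\aut^j(H)$. In Example \ref{ex:a}, local rigidity persists for a larger group. In Example \ref{ex:b}, replacing $(a,b)$ by $(a+sX_2,b-sX_1)$, with $s\in\C$, gives a nonconstant holomorphic disc in $\cH(M,M')$ through each map $(Z,Y_\mu,0)$. No such disc passes through $H$, because its deformations take values in $S^3\times\{0\}$, which contains no complex curve. So these maps are not equivalent to $H$ under any automorphisms.

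\end{document}
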